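\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pa}{\partial}
\newcommand{\tl}{\tilde}
\newcommand{\gge}{\geqslant}
\newcommand{\lle}{\leqslant}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\glMN}{\mathfrak{gl}_{m|n}}
\newcommand{\UglMN}{\mathrm{U}(\mathfrak{gl}_{m|n})}
\newcommand{\YglMN}{\mathrm{Y}(\mathfrak{gl}_{m|n})}
\newcommand{\Yone}{\mathrm{Y}(\mathfrak{gl}_{1|1})}

\begin{document}

\title[Gelfand-Tsetlin formulas for super Yangian]{A short proof of the Gelfand-Tsetlin formulas\\ for skew representations of super Yangian}
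\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Lu's formulas for the Drinfeld currents of $\YglMN$ in the Gelfand-Tsetlin basis of a skew representation. The currents and the proposed formulas satisfy the same commutation identities with the Chevalley generators, and these identities determine them one after another. No quantum Berezinian, no simplicity of spectrum and no relation between Drinfeld currents is needed. We add short proofs that skew representations are irreducible and that irreducible tame $\Yone$-modules are thin.
\end{abstract}

\maketitle

\section{Introduction}
The super Yangian $\YglMN$ of \cite{Naz91} has a family of finite-dimensional modules $L(\la/\mu)$ labelled by skew Young diagrams. They are called skew representations; see \cite{Che87,NT98} for the even case and \cite{LM20} for the super case. Each of them inherits a Gelfand-Tsetlin basis from a covariant module of a larger Lie superalgebra \cite{SV10}. The main theorem of Lu \cite[Theorem 3.1]{Lu21} gives the matrices of all Drinfeld currents $d_k(u)$, $x_k^\pm(u)$ in this basis.

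The proof in \cite{Lu21} has three steps. The eigenvalues of $d_k(u)$ are obtained from the centrality of the quantum Berezinian and its factorization \cite{Naz91,Gow05}. These eigenvalues are then shown to separate the basis vectors. Finally, the dependence of $x_k^\pm(u)$ on $u$ is found from a super Yangian version of \cite[Proposition 3.1]{You15}, which describes the currents between generalized eigenspaces. Futorny, Li and Zhang \cite{FLZ26} have recently extended the construction to tensor products of skew representations. They also use Berezinians for the eigenvalues, and they quote \cite[Proposition 3.4]{Lu21} for the form of the matrix elements.

We replace all three steps by one induction. Let $e_k,f_k$ be the Chevalley generators. Conjugation by $d_j(u)$ changes $f_k$ by a multiple of $x_k^-(u)$, and similarly for $e_k$; see Lemma \ref{lem:conj}. For $j=k$, this expresses $x_k^\pm(u)$ through $d_k(u)$. For $j>k$, it can be read in the other direction: once $x_1^-(u),\dots,x_{j-1}^-(u)$ are known, it determines $d_j(u)$ from its obvious values on highest weight vectors. So the currents are determined in the order
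\[
d_1(u),\quad x_1^\pm(u),\quad d_2(u),\quad x_2^\pm(u),\quad \dots
\]
It remains to see that the proposed formulas obey the same identities, and this is a one-line computation with rational functions. Besides the definition of the modules and of their bases, the proof uses only the commutation relations of the Lie superalgebra.

\medskip

The identities in Lemma \ref{lem:conj} are known. They are the leading coefficients of relations in \cite[Section 6]{Gow07}, and the case $j=k$ is stated in \cite[Section 2]{FLZ26}. The idea of producing raising and lowering currents as commutators with Chevalley generators is familiar from the even case, where it is applied to quantum minors, cf. \cite{NT94,Mol94}. Evaluating $d_j(u)$ on a highest weight vector is also standard, see e.g. \cite[Section 4]{FLZ26}. Our contribution is the induction, which yields the eigenvalues and the poles together. We prove the identities directly, so that no part of the argument is left to the presentation theorem of \cite{Gow07}.

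For completeness, we also give short proofs of the other two theorems on super Yangian in \cite[Section 3.1]{Lu21}. They are independent of the main proof. The irreducibility of skew representations is due to \cite{LM20}. We deduce it by Olshanski's centralizer method, see \cite{MO00}, as was suggested in \cite{Lu21}; a related irreducibility result is in \cite{Mol10}. For $\Yone$ we use the residues of the odd current, which are instances of the $\ell$-root operators of \cite{You15}. The quantum affine analogues in \cite[Section 4]{Lu21} are not treated here.

\medskip

Section \ref{sec:prelim} contains the definitions. The theorems are stated and proved in Section \ref{sec:main}, and the whole proof of the main theorem is in Section \ref{sec:proof}.

\section{Super Yangian $\YglMN$}\label{sec:prelim}
\subsection{Lie superalgebra $\glMN$}
The ground field is $\C$, and our notation follows \cite{Lu21}. Let $m,n\gge0$, $\bar I=\{1,\dots,m+n\}$ and $I=\bar I\setminus\{m+n\}$. An index $i$ has parity $|i|=\bar0$ if $i\lle m$ and $|i|=\bar1$ otherwise, and $s_i=(-1)^{|i|}$. The Lie superalgebra $\glMN$ has a basis $e_{ij}$, $i,j\in\bar I$, where $e_{ij}$ has parity $|i|+|j|$ and
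\begin{equation}\label{eq:gl}
[e_{ab},e_{ij}]=\delta_{bi}e_{aj}-(-1)^{(|a|+|b|)(|i|+|j|)}\delta_{aj}e_{ib}.
\end{equation}
Put $e_k=e_{k,k+1}$ and $f_k=e_{k+1,k}$ for $k\in I$. Let $\g_p$ be the subalgebra spanned by the $e_{ij}$ with $i,j\lle p$. Set
\[
c_{jk}=s_j(\delta_{jk}-\delta_{j,k+1}),\qquad
\gamma_k=\begin{cases}k-1,&k\lle m,\\ 2m-k,&k>m.\end{cases}
\]
Since $\gamma_{k+1}-\gamma_k=(s_k+s_{k+1})/2$, we have
\begin{equation}\label{eq:gamma}
\gamma_j+c_{jk}/2=\gamma_k+s_k/2\qquad\text{whenever }c_{jk}\ne0.
\end{equation}

We write $L(\la)$ for the irreducible module of highest weight $\la=(\la_1,\dots,\la_{m+n})$ with respect to the upper triangular subalgebra. The weight $\la$ is \emph{covariant} if $(\la_1,\dots,\la_m)$ and $(\la_{m+1},\dots,\la_{m+n})$ are partitions and, when $m>0$, the second one has at most $\la_m$ nonzero parts.

\subsection{Gelfand-Tsetlin tableaux}
Let $\la$ be covariant. An array $\La=(\la_{pi})_{1\lle i\lle p\lle m+n}$ is \emph{$\la$-admissible} if its row $m+n$ is $\la$, its row $p$ is a covariant $\g_p$-weight for every $p$, and for all $i<p$,
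\[
\la_{pi}-\la_{p-1,i}\in\{0,1\}\ \text{ if } i\lle m<p,\qquad
\la_{pi}\gge\la_{p-1,i}\gge\la_{p,i+1}\ \text{ otherwise}.
\]
Let $\La\pm\delta_{ki}$ be the result of adding $\pm1$ to the entry $\la_{ki}$. In all sums below, terms with a non-admissible array are omitted. The Gelfand-Tsetlin basis is the following one.

\begin{thm}[{\cite[Propositions 4--6 and Theorem 7]{SV10}}]\label{thm:GT}
The module $L(\la)$ has a basis $\xi_\La$, indexed by the $\la$-admissible arrays, with the following properties.
\begin{enumerate}
\item For each $p$, the vectors $\xi_\La$ with given rows $p,\dots,m+n$ span an irreducible $\g_p$-module of highest weight $(\la_{p1},\dots,\la_{pp})$. Its highest weight vector is the $\xi_\La$ with $\la_{ai}=\la_{pi}$ for all $i\lle a\lle p$.
\item For $k\in I$, there are numbers $\mathscr E^\pm_{\La,ki}$ such that
\begin{equation}\label{eq:E}
e_k\xi_\La=\sum_i\mathscr E^+_{\La,ki}\,\xi_{\La+\delta_{ki}},\qquad
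f_k\xi_\La=\sum_i\mathscr E^-_{\La,ki}\,\xi_{\La-\delta_{ki}}.
\end{equation}
\end{enumerate}
\end{thm}

The numbers $\mathscr E^\pm_{\La,ki}$ are explicit products. In the normalization of \cite{FSZ20} they are listed in \cite[Theorem 2.1]{Lu21}. We never use their values, so the vectors $\xi_\La$ may be normalized in any way.

\subsection{Super Yangian and Gauss decomposition}
The superalgebra $\YglMN$ is generated by the coefficients of series $t_{ij}(u)=\delta_{ij}+\sum_{a\gge1}t_{ij}^{(a)}u^{-a}$ of parity $|i|+|j|$, subject to
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{|i||j|+|i||k|+|j||k|}\big(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\big).
\]
It acts on every $\glMN$-module through the evaluation homomorphism
\[
\pi_{m|n}:t_{ij}(u)\mapsto\delta_{ij}+s_ie_{ij}u^{-1}.
\]

Matrices are multiplied by the usual rule, without signs. The matrix $T(u)=(t_{ij}(u))$ factors uniquely as $T(u)=F(u)D(u)E(u)$, where $F(u)$ is lower unitriangular, $D(u)$ is diagonal and $E(u)$ is upper unitriangular. The \emph{Drinfeld currents} are the entries
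\[
d_j(u)=D(u)_{jj},\qquad x_k^+(u)=E(u)_{k,k+1},\qquad x_k^-(u)=F(u)_{k+1,k}.
\]
The series $d_j(u)$ are even with constant term $1$, and $x_k^\pm(u)$ have the parity of $e_k$. A finite-dimensional module is \emph{tame} if the coefficients of all $d_j(u)$ are simultaneously diagonalizable on it. It is \emph{thin} if, in addition, the joint eigenspaces are one-dimensional.

\subsection{Skew representations}\label{sec:skew}
Let $r\gge0$ and write $k'=r+k$. By \cite[Section 4]{Gow07}, there is a homomorphism $\psi_r:\YglMN\to\mathrm Y(\gl_{m'|n})$ which sends $T(u)$ to the Schur complement of the upper left $r\times r$ block in the matrix $T(u)$ of $\mathrm Y(\gl_{m'|n})$. Thus
\begin{equation}\label{eq:psi}
\psi_r:\ d_j(u)\mapsto d_{j'}(u),\qquad x_k^\pm(u)\mapsto x_{k'}^\pm(u).
\end{equation}

Let $\la$ be a covariant $\gl_{m'|n}$-weight and $\mu$ a covariant $\gl_r$-weight. Let $L(\la/\mu)\subset L(\la)$ be the space of $\gl_r$-singular vectors of weight $\mu$, and assume that it is nonzero. The image of $\pi_{m'|n}\circ\psi_r$ commutes with $\gl_r$, see \eqref{eq:schur} below. Hence $\YglMN$ acts on $L(\la/\mu)$, and this module is the \emph{skew representation}. By Theorem \ref{thm:GT}, it has the basis $\xi_\La$ where $\La$ is $\la$-admissible and $\la_{ai}=\mu_i$ for $i\lle a\lle r$. Such arrays are called \emph{$\la/\mu$-admissible}.

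In this setting the row labels are shifted by $r$. Thus $\La\pm\delta_{ki}$ differs from $\La$ in the entry $\la_{k'i}$, and $\mathscr E^\pm_{\La,ki}$ are the coefficients \eqref{eq:E} of $e_{k'},f_{k'}\in\gl_{m'|n}$. For $0\lle k\lle m+n$ and $1\lle i\lle k'$, put
\begin{gather*}
l_{ki}=\begin{cases}\la_{k'i}+r-i+1,&i\lle m',\\ -\la_{k'i}+r+i-2m',&i>m',\end{cases}\\
\mathscr Y_{\La,k}(u)=\prod_{i=1}^r\frac{u+l_{ki}}{u+r-i+1}\ \prod_{j=1}^k\Big(\frac{u+l_{kj'}}{u-\gamma_j}\Big)^{s_j}.
\end{gather*}
For $k\in\bar I$, put
\[
\zeta_{\La,k}(u)=\Big(\frac{\mathscr Y_{\La,k}(u+\gamma_k)}{\mathscr Y_{\La,k-1}(u+\gamma_k)}\Big)^{s_k},\qquad
(s_{ki}^+,s_{ki}^-)=\begin{cases}\big(\frac{s_k+1}2,\frac{s_k-1}2\big),&i\lle m',\\ (-1,0),&i>m'.\end{cases}
\]
Rational functions are always expanded at $u=\infty$.

\section{Main results for super Yangian}\label{sec:main}
\subsection{Main results}
The following three statements are \cite[Theorems 3.1--3.3]{Lu21}. The first is the main one.

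\begin{thm}\label{thm:main}
For every $\la/\mu$-admissible $\La$, $j\in\bar I$ and $k\in I$, we have in $L(\la/\mu)$
\begin{align*}
d_j(u)\xi_\La&=\zeta_{\La,j}(u)\xi_\La,\\
x_k^+(u)\xi_\La&=s_k\sum_{i=1}^{k'}\frac{\mathscr E^+_{\La,ki}}{u+l_{ki}+s_{ki}^++\gamma_k}\,\xi_{\La+\delta_{ki}},\\
x_k^-(u)\xi_\La&=s_{k+1}\sum_{i=1}^{k'}\frac{\mathscr E^-_{\La,ki}}{u+l_{ki}+s_{ki}^-+\gamma_k}\,\xi_{\La-\delta_{ki}}.
\end{align*}
\end{thm}

\begin{thm}\label{thm:irr}
The $\YglMN$-module $L(\la/\mu)$ is irreducible.
\end{thm}

\begin{thm}\label{thm:thin}
A finite-dimensional irreducible tame $\Yone$-module is thin.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It is enough to treat $r=0$. Indeed, replacing $(m,r,k)$ by $(m',0,k')$ turns $l_{ki}$, $\gamma_k$, $\mathscr Y_{\La,k}(u)$ into $l_{ki}-r$, $\gamma_k+r$, $\mathscr Y_{\La,k}(u-r)$. This leaves the right-hand sides in the theorem unchanged. So by \eqref{eq:psi}, the formulas for $L(\la/\mu)$ are among those for the $\mathrm Y(\gl_{m'|n})$-module $L(\la)$.

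From now on $r=0$, so that
\[
l_{ki}=s_i\la_{ki}-\gamma_i,\qquad s_{ki}^\pm=\frac{s_k\pm s_i}2,\qquad
\mathscr Y_{\La,k}(u)=\prod_{i=1}^k\Big(\frac{u+l_{ki}}{u-\gamma_i}\Big)^{s_i}.
\]
We identify all series with their images under $\pi_{m|n}$ and drop the argument $u$.

\begin{lem}\label{lem:conj}
For all $j\in\bar I$ and $k\in I$, we have
\begin{equation}\label{eq:conj}
e_k-d_j^{-1}e_kd_j=s_kc_{jk}\,x_k^+,\qquad f_k-d_jf_kd_j^{-1}=s_{k+1}c_{jk}\,x_k^-.
\end{equation}
\end{lem}
\begin{proof}
Let $\{a,b\}=\{k,k+1\}$. To absorb the signs, adjoin to $\UglMN$ a supercommuting variable $\tau$ of the same parity as $e_{ab}$. Then $\pa=[e_{ab}\tau,\,\cdot\,]$ is an even derivation, and \eqref{eq:gl} gives
\[
\pa\, t_{ij}=\delta_{ib}\,\tau\, t_{aj}-\delta_{aj}\,t_{ib}\,\tau .
\]
In other words, $\pa T=ZT-TZ$, where the matrix $Z$ has $\tau$ in position $(b,a)$ and zeros elsewhere. Substitute $T=FDE$, and multiply by $F^{-1}$ on the left and by $E^{-1}$ on the right:
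\[
F^{-1}(\pa F)D+\pa D+D(\pa E)E^{-1}=F^{-1}ZFD-DEZE^{-1}.
\]
The first and third terms on the left are strictly triangular. Hence the diagonal entries give
\[
[e_{ab},d_j]\,\tau=(F^{-1})_{jb}\,\tau\,F_{aj}\,d_j-d_j\,E_{jb}\,\tau\,(E^{-1})_{aj}.
\]
Now use that $F$ and $E$ are unitriangular, so that $(F^{-1})_{k+1,k}=-x_k^-$ and $(E^{-1})_{k,k+1}=-x_k^+$, and that $\tau x_k^\pm=s_ks_{k+1}x_k^\pm\tau$. The two choices of $(a,b)$ yield
\begin{align*}
[e_k,d_j]\,\tau&=-d_j(\delta_{jk}\,x_k^+\tau-\delta_{j,k+1}\,\tau x_k^+)=-s_kc_{jk}\,d_jx_k^+\,\tau,\\
[f_k,d_j]\,\tau&=(\delta_{jk}\,\tau x_k^--\delta_{j,k+1}\,x_k^-\tau)d_j=s_{k+1}c_{jk}\,x_k^-d_j\,\tau.
\end{align*}
Comparing the coefficients of $\tau$, we obtain \eqref{eq:conj}.
\end{proof}

Let $\tl d_j,\tl x_k^\pm\in\End(L(\la))[[u^{-1}]]$ be the operators defined by the right-hand sides in Theorem \ref{thm:main}.

\begin{lem}\label{lem:tilde}
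The identities \eqref{eq:conj} hold on $L(\la)$ with $\tl d_j,\tl x_k^\pm$ in place of $d_j,x_k^\pm$.
\end{lem}
\begin{proof}
Suppose that $\La$ and $\La-\delta_{ki}$ are admissible. Passing from the first to the second replaces $l_{ki}$ by $l_{ki}-s_i$ and changes nothing else. Therefore, with $c=c_{jk}$ and $z=u+\gamma_j+l_{ki}-s_i/2$,
\begin{equation}\label{eq:ratio}
\frac{\zeta_{\La-\delta_{ki},j}}{\zeta_{\La,j}}
=\Big(\frac{z-s_i/2}{z+s_i/2}\Big)^{s_ic}
=1-\frac{c}{z+c/2}
=1-\frac{c}{u+l_{ki}+s_{ki}^-+\gamma_k}.
\end{equation}
The second equality holds because $s_i=\pm1$ and $c\in\{0,\pm1\}$, and the third is \eqref{eq:gamma}. By \eqref{eq:E},
\begin{align*}
(f_k-\tl d_jf_k\tl d_j^{-1})\xi_\La&=\sum_i\mathscr E^-_{\La,ki}\Big(1-\frac{\zeta_{\La-\delta_{ki},j}}{\zeta_{\La,j}}\Big)\xi_{\La-\delta_{ki}},\\
(e_k-\tl d_j^{-1}e_k\tl d_j)\xi_\La&=\sum_i\mathscr E^+_{\La,ki}\Big(1-\frac{\zeta_{\La,j}}{\zeta_{\La+\delta_{ki},j}}\Big)\xi_{\La+\delta_{ki}}.
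\end{align*}
By \eqref{eq:ratio}, the first sum is $s_{k+1}c\,\tl x_k^-\xi_\La$. For the second, apply \eqref{eq:ratio} to $\La+\delta_{ki}$. This replaces $l_{ki}+s_{ki}^-$ by $l_{ki}+s_i+s_{ki}^-=l_{ki}+s_{ki}^+$, so the sum is $s_kc\,\tl x_k^+\xi_\La$.
\end{proof}

We now prove the theorem. As $c_{kk}\ne0$, the two lemmas with $j=k$ show that $d_k=\tl d_k$ on $L(\la)$ implies $x_k^\pm=\tl x_k^\pm$. So it suffices to prove $d_j=\tl d_j$, which we do by induction on $j$.

Suppose that $d_k=\tl d_k$ for all $k<j$; for $j=1$ this is no assumption. Then $x_k^-=\tl x_k^-$ for $k<j$, and the two lemmas give $d_jf_kd_j^{-1}=\tl d_jf_k\tl d_j^{-1}$. Hence $\tl d_j^{-1}d_j$ commutes with $f_1,\dots,f_{j-1}$. By Theorem \ref{thm:GT}(1), these operators generate $L(\la)$ from those $\xi_\La$ which are highest weight vectors for $\g_j$. It remains to compare $d_j$ and $\tl d_j$ on such a vector.

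The $(j,j)$ entry of $DE=F^{-1}T$ reads $d_j=t_{jj}+\sum_{a<j}(F^{-1})_{ja}t_{aj}$. Since $t_{aj}\xi_\La=0$ for $a<j$, we get
\[
d_j\xi_\La=t_{jj}\xi_\La=(1+s_j\la_{jj}u^{-1})\xi_\La.
\]
On the other hand, $\la_{j-1,i}=\la_{ji}$ for $i<j$. So all factors of $\mathscr Y_{\La,j}/\mathscr Y_{\La,j-1}$ cancel except the last one, and
\[
\zeta_{\La,j}=\frac{u+\gamma_j+l_{jj}}{u}=1+s_j\la_{jj}u^{-1}.
\]
Thus $d_j=\tl d_j$, and Theorem \ref{thm:main} is proved.\qed

\subsection{Proof of Theorem \ref{thm:irr}}
Let $\g=\gl_{m'|n}$ and $U=\mathrm U(\g)$. Write the matrix $(s_ie_{ij})$ of $\g$ in the block form $\left(\begin{smallmatrix}A&B\\ C&H\end{smallmatrix}\right)$, where $A$ has size $r\times r$. By the definition of $\psi_r$,
\begin{equation}\label{eq:schur}
\pi_{m'|n}\circ\psi_r:\ T(u)\mapsto 1+u^{-1}H-u^{-1}C(u+A)^{-1}B.
\end{equation}
So the image of $\YglMN$ is generated by the entries of $H$ and of $CA^aB$, $a\gge0$. These entries commute with $\gl_r$.

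We claim that, together with the elements $\operatorname{tr}A^a$, they generate the centralizer $U^{\gl_r}$. Let $W=\C^r$. As a $\gl_r$-module, $\g$ is the sum of $W\otimes W^*$ (the block $A$), copies of $W$ and $W^*$ (the columns of $B$ and the rows of $C$), and trivial modules (the entries of $H$). The tensor algebra of $\g$ is a semisimple $\gl_r$-module, so its invariants of degree $\lle p$ map onto those of $U$. By the first fundamental theorem of invariant theory \cite{Wey39}, the invariants in $W^{\otimes a}\otimes(W^*)^{\otimes b}$ are spanned by complete contractions. A complete contraction splits into closed and open chains of indices. Hence its image in $U$ is, up to sign and terms of lower degree, a product of elements $\operatorname{tr}A^a$, $(CA^aB)_{ij}$ and $H_{ij}$. These are invariant, so the claim follows by induction on $p$.

The weight spaces of $L(\la)$ are homogeneous, so $L(\la)$ is irreducible also as an ungraded module. By Burnside's theorem, $U$ maps onto $\End\,L(\la)$. Taking $\gl_r$-invariants, $U^{\gl_r}$ maps onto $\End_{\gl_r}L(\la)$. It therefore maps onto $\End\,L(\la/\mu)$, because $L(\la/\mu)$ is a multiplicity space of the semisimple $\gl_r$-module $L(\la)$. The elements $\operatorname{tr}A^a$ are central in $\mathrm U(\gl_r)$ and act on $L(\la/\mu)$ by scalars. Hence $\YglMN$ alone maps onto $\End\,L(\la/\mu)$.\qed

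\subsection{Tame modules of $\Yone$}
We prove Theorem \ref{thm:thin}. Write $d(u)=d_1(u)$ and $x(u)=x_1^-(u)$. We use the relations
\begin{equation}\label{eq:one}
(u-v)[d(u),x(v)]=(x(u)-x(v))d(u),\qquad x(u)x(v)+x(v)x(u)=0
\end{equation}
of \cite[Section 6]{Gow07}. We also use highest weight theory \cite{Z95,Gow07}: a finite-dimensional irreducible module $M$ is generated from one eigenvector $w$ of $d(u)$ by the coefficients of $x(u)$.

Let $M$ be tame, and let $M=\bigoplus_\zeta M_\zeta$ be its decomposition into eigenspaces of $d(u)$. Consider a nonzero block $y(v):M_\zeta\to M_\eta$ of $x(v)$, and put $g(u)=1-\eta(u)/\zeta(u)$. The first relation in \eqref{eq:one} becomes
\[
y(v)-y(u)=(u-v)g(u)y(v).
\]
Its coefficient of $v^0$ shows that $y(u)$ is $g(u)$ times a constant operator. Substituting this back gives $g(u)^{-1}-u=g(v)^{-1}-v$. Hence $g(u)=1/(u-a)$ for some $a\in\C$. Collecting the blocks with the same $a$, we obtain a finite sum
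\[
x(u)=\sum_a\frac{y_a}{u-a},\qquad y_aM_\zeta\subset M_{\zeta(u)\frac{u-a-1}{u-a}}.
\]

By the second relation in \eqref{eq:one}, the operators $y_a$ anticommute and square to zero. So $M$ is spanned by the vectors $w_S=(\prod_{a\in S}y_a)w$, one for each set $S$ of poles. The operator $d(u)$ acts on $w_S$ by its eigenvalue on $w$ times $P_S(u-1)/P_S(u)$, where $P_S(u)=\prod_{a\in S}(u-a)$. If two sets $S,S'$ give the same eigenvalue, then the rational function $P_S/P_{S'}$ is periodic, hence constant, and $S=S'$. Thus every $M_\zeta$ has dimension at most one, and $M$ is thin.\qed

\end{document}
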